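\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\minss}{\operatorname{minss}}
\newcommand{\maxss}{\operatorname{maxss}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Morphisms of flag manifolds]{Semisimple rank and morphisms of flag manifolds}
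\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar conjectured that a flag manifold other than an even-dimensional
projective space has no nonconstant morphism to a flag manifold whose
stabilizer has smaller semisimple rank.
We show that this is false, even for a source of Picard number one.
We prove the conjecture when the source has Picard number one and the target
has type $A$.
For orthogonal and symplectic targets the same statement holds up to a factor
of $2$, which is optimal.
For arbitrary sources and targets it holds up to an absolute constant.
Our bounds also answer a question of Fang and Ren on morphisms from projective
spaces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A flag manifold is a quotient $G/P$ of a simple complex algebraic group by a
proper parabolic subgroup.
Although its cohomology ring is known~\cite{Borel}, it is an open problem to
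decide when one flag manifold has a nonconstant morphism to another.
Tango~\cite{Tango} showed that there is none from $\PP^m$ to a Grassmannian of
subspaces of $\CC^N$ when $m\geq N$.
This has been extended to Grassmannian sources~\cite{NO,OT} and to all targets
of classical type~\cite{HLL,MOS}.
These results compare the source with the size of the group acting on the
target, and they give no information once that group is large.

Kumar~\cite{Kumar} proposed that the obstruction lies in the stabilizers.
He proved that $G/P$ has no nonconstant morphism to any complete flag manifold
$G'/B'$ unless $P$ is a Borel subgroup.
He then conjectured that a nonconstant morphism cannot lower the semisimple
rank of the stabilizer, with a correction for even-dimensional projective
spaces.
The conjecture has been tested on targets whose stabilizers have a special
form.
Bakshi and Parameswaran~\cite{BP} treated morphisms from projective spaces to
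$SL_N/P'$ for $P'$ a minimal parabolic.
Fang and Ren~\cite{FR} and Fang, Li, and Li~\cite{FLL} treated classical
targets for which the Levi subgroup has one simple factor, placed at an end of
the Dynkin diagram.

We give counterexamples to the conjecture and prove three corrected forms of it.
For a source of Picard number one, it is true for every target of type $A$, and
it is true up to a sharp factor of $2$ for every classical target.
For all pairs of flag manifolds, it is true up to an absolute constant.
\smallskip

Our proofs embed isotropic flag manifolds in flag manifolds of type $A$, and
study the factorization of $1$ given by the Chern classes of the tautological
quotients.
If there is no linear factor, then the degrees of the factors bound the Coxeter
number of the source.
If there are linear factors, then their complete symmetric polynomials vanish
in high degree, and we construct cycles on which these polynomials are
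positive.
This extends the use of Hunter's positivity theorem~\cite{Hunter}
in~\cite{FR,FLL}.
For Grassmannian sources these arguments give only half of the conjectured
bound.
There we begin, as in~\cite{Tango,NO,OT}, with two effective classes whose
product is zero, and obtain the full bound from the focal points of a family of
lines.

\section{Statement of results}

We work over $\CC$, and cohomology has real coefficients.
Let $r(G/P)$ be the semisimple rank of a Levi subgroup of $P$.
This is the rank of $G$ minus the Picard number of $G/P$.
For a flag manifold $X$, let $\minss X$ and $\maxss X$ be the least and greatest
values of $r(G/P)$ over all presentations $X\simeq G/P$.
By~\cite{Demazure}, $X$ determines $G$ up to isogeny unless $X$ is an
odd-dimensional projective space, the quadric $Q^5$, or a spinor variety.
For example, $\PP^{2n+1}$ is homogeneous under $Sp_{2n+2}$ and $SL_{2n+2}$, so
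that $\minss\PP^{2n+1}=n$ and $\maxss\PP^{2n+1}=2n$.

\begin{conj}[Kumar {\cite[Conjecture 5]{Kumar}}]\label{conj}
Suppose that there is a nonconstant morphism $X\to X'$ of flag manifolds.
\begin{enumerate}
\item[(a)] If $X$ is not an even-dimensional projective space, then
  $\minss X\leq\maxss X'$.
\item[(b)] If $X=\PP^{2n}$, then $n-1\leq\maxss X'$.
\end{enumerate}
\end{conj}

Write $\Fl(n_1,\ldots,n_s)$ for the manifold of flags
$0=V_0\subset V_1\subset\cdots\subset V_s=\CC^N$ with
$\dim V_i/V_{i-1}=n_i>0$.
These are the flag manifolds of type $A$, and
$$
r(\Fl(n_1,\ldots,n_s))\ =\ \sum_i(n_i-1).
$$
In particular, $\Gr(k,n)=\Fl(k,n{-}k)$ has $r=n-2$.

A flag manifold $X'$ of an orthogonal or symplectic group is a component of a
manifold of isotropic flags $0=V_0\subset V_1\subset\cdots\subset V_s$.
Set $n_i=\dim V_i/V_{i-1}$ and $w=\dim V_s^\perp/V_s$.
In the orthogonal case we may assume $w\neq2$.
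Indeed, if $w=2$, then $V_s$ lies in a unique maximal isotropic subspace of a
given family, and we add this subspace to the flag.
The Levi subgroup is the product of the $GL_{n_i}$ with $SO_w$ or $Sp_w$, so
\begin{equation}\label{eq:isorank}
r(X')\ =\ \sum_i(n_i-1)+\lfloor w/2\rfloor .
\end{equation}
We call such an $X'$ {\em isotropic}, and let $e(X')$ count the even numbers
among the $n_i$.
\medskip

\noindent{\bf Theorem A. }{\em
Conjecture~\ref{conj}{\rm(a)} is false.
\begin{enumerate}
\item[(1)] The Grassmannian $X=\Gr(2,4)$ embeds in the manifold $X'$ of
  isotropic flags of dimensions $1,3$ in the orthogonal space $\CC^7$.
  Here $\minss X=2$ and $\maxss X'=1$.
\item[(2)] For every $n\geq2$ there is a nonconstant morphism $X\to X'$ of flag
  manifolds of Picard number two with $\minss X=2n-1$ and $\maxss X'=n$.
\end{enumerate}}
\medskip

The embedding in (1) comes from a well-known construction with $G_2$.
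Most of our work goes into the positive results which follow.
\medskip

\noindent{\bf Theorem B. }{\em
Suppose that $X$ has Picard number one, and that $X\to X'$ is a nonconstant
morphism of flag manifolds.
Set $R=\lfloor m/2\rfloor$ if $X=\PP^m$, and $R=\maxss X$ otherwise.
\begin{enumerate}
\item[(1)] If $X'$ has type $A$, then $R\leq r(X')$.
\item[(2)] If $X'$ is isotropic, then $R\leq 2\,r(X')$.
\end{enumerate}}
\medskip

The source may be of any Lie type.
Equality holds in (1) for the identity map of a Grassmannian $\Gr(k,n)$ with
$2\leq k\leq n-2$, and in (2) for the embedding of Theorem~A(1).

\begin{cor}
Both parts of Conjecture~\ref{conj} hold when $X$ has Picard number one and
$X'$ has type $A$.
\end{cor}

Our bound for arbitrary sources is topological.
It applies to every nonconstant morphism, as the pullback of an ample class is
then nonzero.
Let $h(G)$ be the Coxeter number of $G$.
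\medskip

\noindent{\bf Theorem C. }{\em
Let $f:G/P\to G'/P'$ be a continuous map with $f^*\neq0$ on $H^2$.
\begin{enumerate}
\item[(1)] If $G'$ has type $A$, then $r(G/P)\leq 2\,r(G'/P')$.
\item[(2)] If $G'$ is orthogonal or symplectic, then $r(G/P)\leq 4\,r(G'/P')$.
\item[(3)] If $G'$ is exceptional, then $r(G/P)\leq h(G')-2\leq 28$.
\end{enumerate}}
\medskip

Example~\ref{ex:sharp} shows that the constants $2$ and $4$ are optimal in this
statement.
When $r(G'/P')=0$ and $f$ is a morphism, Kumar's
theorem~\cite[Theorem 1]{Kumar} gives $r(G/P)=0$.
Thus Conjecture~\ref{conj} is always correct up to a constant.

\begin{cor}
If $G/P\to G'/P'$ is a nonconstant morphism, then $r(G/P)\leq 28\,r(G'/P')$.
\end{cor}

For projective spaces there is a finer bound.
\medskip

\noindent{\bf Theorem D. }{\em
Let $\PP^m\to X'$ be a nonconstant morphism.
\begin{enumerate}
\item[(1)] If $X'=\Fl(n_1,\ldots,n_s)$, then
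  $m\leq 1+2\sum_i\lfloor n_i/2\rfloor$.
\item[(2)] If $X'$ is isotropic, then $m\leq 1+2\,r(X')+2\,e(X')$.
\end{enumerate}}

\begin{ex}
Let $X'=\Fl(1,\ldots,1,d,1,\ldots,1)$, with at least one $1$ on each side of
$d$.
By Theorem~D, every morphism $\PP^{d+1}\to X'$ is constant when $d$ is odd, and
every morphism $\PP^{d+2}\to X'$ is constant when $d$ is even.
This answers both parts of the question at the end of~\cite{FR}.
The bound is attained: $X'$ contains $\PP^d$, and for $d$ even it receives a
nonconstant morphism from $\PP^{d+1}$~\cite[Theorem 1.2]{FR}.
\end{ex}

Theorem~D also proves Conjecture~\ref{conj}(b) for isotropic targets with
$e(X')\leq1$.
We do not decide part (b) for the other isotropic targets or for exceptional
targets, and we do not know if the constant $4$ in Theorem~C can be lowered for
morphisms.

In Section~2 we reduce isotropic targets to type $A$ and construct the examples.
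Section~3 contains the cohomological arguments, which prove Theorems~C and~D.
Section~4 establishes a rigidity property of vector bundles on $\Gr(2,n)$.
We use it in Section~5 to prove Theorem~B.

\section{Isotropic flag manifolds}

\subsection{Reduction to type $A$}

\begin{lem}\label{lem:embed}
An isotropic flag manifold $X'$ embeds in
$$
F\ =\ \Fl(n_1,\ldots,n_s,w,n_s,\ldots,n_1),
$$
where $w$ is omitted if it is zero.
The restriction $H^2F\to H^2X'$ is surjective, and $r(F)\leq2\,r(X')$.
\end{lem}

\Proof
Extend an isotropic flag by the subspaces
$V_s^\perp\subset\cdots\subset V_0^\perp$.
The characters $\det V_i$ span the rational characters of the Levi subgroup, so
the classes $c_1(V_i)$ span $H^2X'$.
Lastly, $r(F)=2\sum_i(n_i-1)+\max(w-1,0)$, and this is at most $2\,r(X')$
by~\eqref{eq:isorank}.
\QED

By this lemma, part (2) of each of Theorems~B, C, and D follows from part (1).
For Theorem~D we use the identity
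$2\sum_i\lfloor n_i/2\rfloor+\lfloor w/2\rfloor=r(X')+e(X')$.

\subsection{Counterexamples}
Let $\Omega$ be the manifold of isotropic flags of dimensions $1,3$ in the
orthogonal space $\CC^7$.
The projection $\Omega\to Q^5$ has a section.
This is classical, and such sections are studied in~\cite{Nest}.
We recall its construction in the course of the proof.
\medskip

\noindent{\bf Proof of Theorem A. }
The group $G_2\subset SO_7$ acts transitively on $Q^5$.
If $\alpha$ and $\beta$ are its short and long simple roots, then the weights of
$\CC^7$ are
$$
0,\quad\pm\alpha,\quad\pm(\alpha+\beta),\quad\pm(2\alpha+\beta).
$$
The stabilizer of the highest weight line is the parabolic subgroup whose roots
have a nonnegative coefficient of $\alpha$.
It preserves the sum of the weight spaces for $\alpha$, $\alpha+\beta$, and
$2\alpha+\beta$, which is an isotropic $3$-plane containing that line.
This gives a $G_2$-equivariant section $Q^5\to\Omega$.
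Restrict it to a smooth hyperplane section $Q^4\simeq\Gr(2,4)$.
Neither $\Gr(2,4)$ nor $\Omega$ has a second presentation, so
$\minss\Gr(2,4)=3-1=2$ and $\maxss\Omega=3-2=1$.

For (2), let $X=\Fl(1,1,2n)$, and let $X'$ be the manifold of isotropic flags of
dimensions $1,2$ in the orthogonal sum of symplectic spaces
$\CC^{2n+2}\oplus\CC^2$.
Fix a line $L\subset\CC^2$ and send $V_1\subset V_2$ to $L\subset L\oplus V_1$.
Both manifolds have Picard number two, so their presentations are unique, with
$r(X)=2n-1$ and $r(X')=n$.
\QED

\begin{rem}
The manifold $\Omega$ embeds in the manifold of isotropic flags of dimensions
$1,3$ in $\CC^8$, which also has $r=1$.
A flag manifold of a Levi subgroup of $G'$ embeds in a flag manifold of $G'$
with the same value of $r$.
Thus $\Gr(2,4)$ violates Conjecture~\ref{conj}(a) for some $P'\subset G'$
whenever the diagram of $G'$ contains $B_3$ or $D_4$, that is, for every $G'$
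not of type $A$, $C$, or $G_2$.
\end{rem}

\begin{ex}\label{ex:sharp}
A symplectic form on $\CC^4$ gives a morphism $\Fl(1,3)\to\Fl(1,2,1)$, sending
$L$ to $L\subset L^\perp$.
The two ranks are $2$ and $1$, so equality holds in Theorem~C(1).

For equality in Theorem~C(2), it suffices to find a continuous map
$\PP^5\to Q^5\subset\Omega$ which is nonzero on $H^2$, as $\PP^5=\Fl(1,5)$ has
$r=4$.
The Stiefel manifold of orthonormal pairs in $\RR^7$ is a circle bundle over
$Q^5$ and a simply connected rational homology $11$-sphere.
Hence $\pi_i(Q^5)$ is finite for $3\leq i\leq10$.
For $2\leq j\leq5$, the obstruction to extending a map $\PP^{j-1}\to Q^5$ over
$\PP^j$ lies in the finite group $\pi_{2j-1}(Q^5)$.
Precomposing with the map which raises each coordinate to the power $q$
multiplies this obstruction by $q^j$, and so kills it for a suitable $q>0$.
Starting from a line in $Q^5$, we obtain the required map in four steps.
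\end{ex}

\section{Factorizations in cohomology}

Fix a maximal torus and Borel subgroup $T\subset B\subset G$, with Weyl group
$W$, roots $\Phi$, and simple roots $\Delta$.
For $I\subsetneq\Delta$, let $\Phi_I$ be the set of roots in the span of $I$, and
let $P_I\supset B$ be the corresponding parabolic subgroup.
Then $r(G/P_I)=\#I$.
By Borel's theorem~\cite{Borel}, $H^*(G/B)$ is the ring of polynomials in the
real weights of $T$ modulo the $W$-invariants of positive degree, and
$H^*(G/P_I)$ is the subring fixed by the Weyl group $W_I$ of $\Phi_I$.
In particular, $H^2(G/P_I)=I^\perp$ for a $W$-invariant inner product
$(\ ,\ )$.

Elements of $H^{2j}$ are said to have degree $j$.
The degree $\deg\gamma$ of an inhomogeneous class is the greatest degree of a
nonzero component.

\begin{defn}
A {\em factorization} on $X$ is a list of classes
$\gamma_1,\ldots,\gamma_s\in H^*X$ with constant term $1$ and
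$\gamma_1\cdots\gamma_s=1$, at least one of which has a nonzero component of
degree one.
Set $d_i=\deg\gamma_i$, and call $\gamma_i$ {\em linear} if $d_i=1$.
The {\em size} $D$ and the {\em rank} $\varepsilon$ of the factorization are
$$
D\ =\ \sum_{d_i\geq2}d_i\qquad\mbox{and}\qquad
\varepsilon\ =\ \sum_{d_i\geq2}(d_i-1).
$$
\end{defn}

Let $f:X\to F=\Fl(n_1,\ldots,n_s)$ be continuous and nonzero on $H^2$.
We also write $V_i$ for the pullbacks of the tautological bundles.
The total Chern classes $\gamma_i=c(V_i/V_{i-1})$ form a factorization, which we
call the {\em factorization of $f$}.
Since $d_i\leq n_i$, we have
\begin{equation}\label{eq:size}
D\ \leq\ 2\varepsilon\ \leq\ 2\,r(F).
\end{equation}

\subsection{Coxeter numbers}
Recall that the ring of $W$-invariant polynomials has $\rank G$ homogeneous
generators, and that the greatest of their degrees is
$h(G)\geq\rank G+1$~\cite[Chapter 3]{Humphreys}.
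For morphisms to classical targets, bounds of the following kind are obtained by
Schubert calculus in~\cite{HLL,MOS}.

\begin{lem}\label{lem:coxeter}
If a graded ring homomorphism $\varphi:H^*(G'/P')\to H^*(G/P)$ is nonzero on
$H^2$, then $h(G)\leq h(G')$.
\end{lem}

\Proof
Set $h=h(G)$.
Fewer than $\rank G$ of the generating invariants have degree less than $h$, so
these have a common zero $v\neq0$ in the complex Lie algebra ${\mathfrak t}$ of
$T$.
Then $p\mapsto p(tv)$ defines a graded homomorphism $H^*(G/B)\to\CC[t]/(t^h)$.
The orbit $Wv$ spans ${\mathfrak t}$, as $W$ acts irreducibly.
Replacing $v$ by a translate, we may assume that the composition of this
homomorphism with $\varphi$ is nonzero on $H^2$.

The complexification of $H^*(G'/P')$ is a quotient of
$\CC[{\mathfrak t}']^{W'_{I'}}$, where $P'=P'_{I'}$.
This is a polynomial ring on homogeneous generators, so the composition lifts to
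a graded homomorphism $\CC[{\mathfrak t}']^{W'_{I'}}\to\CC[t]$.
Setting $t=1$ gives evaluation at some $v'\in{\mathfrak t}'$, and $v'\neq0$.
Every homogeneous $W'$-invariant of positive degree less than $h$ vanishes at
$v'$.
The generating invariants of $W'$ have no common zero but the origin, so one of
them has degree at least $h$.
\QED

Since $r(G/P)\leq\rank G-1\leq h(G)-2$, this proves Theorem~C(3).

\subsection{Positive cycles}
Call $\lambda\in H^2(G/P_I)=I^\perp$ {\em regular} if it is orthogonal to no root
outside $\Phi_I$.

\begin{defn}
A class $z\in H_{2j}(G/P_I)$ is a {\em positive cycle of dimension $j$} if
$\int_z\lambda^j>0$ for every regular $\lambda\in I^\perp$, whether or not
$\lambda$ is dominant.
\end{defn}

\begin{prop}\label{prop:cycle}
Every $G/P_I$ has a positive cycle of dimension at least $\#I$.
\end{prop}

We construct these cycles from orbits of Levi subgroups.
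Let $\Psi$ be the set of roots lying in some linear subspace, and let
$L_\Psi\supset T$ be the Levi subgroup with these roots.
The orbit $Y_\Psi$ of the base point of $G/P_I$ under $L_\Psi$ is projective, as
$L_\Psi\cap B$ is a Borel subgroup of $L_\Psi$.
Its dimension is $d=\#(\Psi^+\setminus\Phi_I)$.
The degree formula of Borel and Hirzebruch~\cite[\S24]{BH} gives a constant
$\kappa>0$ with
\begin{equation}\label{eq:degree}
\int_{Y_\Psi}\lambda^d\ =\
\kappa\prod_{\alpha\in\Psi^+\setminus\Phi_I}(\lambda,\alpha)
\qquad\mbox{for all }\lambda\in I^\perp.
\end{equation}
A set of roots is {\em connected} if it is not the union of two nonempty
orthogonal subsets.

\begin{lem}\label{lem:oneroot}
Suppose $J\subset I$ and $\beta\in\Phi\setminus\Phi_I$, with $J\cup\{\beta\}$
connected.
Then $G/P_I$ has a positive cycle whose dimension is even and at least $\#J$.
\end{lem}

\Proof
Let $\Psi$ be the set of roots in the span of $J\cup\{\beta\}$.
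This is an irreducible root system of rank $\#J+1$, and $Y_\Psi$ is not a point.
A maximal torus of the derived group of $L_\Psi$ therefore acts on $Y_\Psi$ with
finite kernel, so $d=\dim Y_\Psi\geq\#J+1$.

Let $\eta$ be an ample class on $G/P_I$, and note that $(\eta,\beta)\neq0$.
For $\lambda\in I^\perp$, set $u=(\lambda,\beta)/(\eta,\beta)$.
Then $\lambda-u\eta$ is orthogonal to $\Psi$, so it restricts to zero on
$Y_\Psi$.
If $\lambda$ is regular, then $u\neq0$.
Thus $\eta^{d-j}\cap[Y_\Psi]$ is a positive cycle of dimension
$j=2\lfloor d/2\rfloor\geq\#J$.
\QED

\noindent{\bf Proof of Proposition~\ref{prop:cycle}. }
If $I$ is empty or connected, or if it omits only one simple root, then
Lemma~\ref{lem:oneroot} applies with $J=I$ and a suitable simple root $\beta$.
If $\#I=2$, apply it to a single element of $I$ and an adjacent
$\beta\in\Delta\setminus I$.
This covers every case in type $F_4$.

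Suppose now that $I$ is disconnected and $G$ is not of type $F_4$.
There is a simple root $\delta$ such that $\Delta\setminus\{\delta\}$ is
connected of type $A$.
Set $I_0=I\setminus\{\delta\}$.

If $I_0$ is connected, then the components of $I$ are $I_0$ and $\{\delta\}$.
Let $\beta$ be the sum of the simple roots lying strictly between them in the
Dynkin diagram.
This is a root outside $\Phi_I$ and $I\cup\{\beta\}$ is connected, so
Lemma~\ref{lem:oneroot} applies with $J=I$.

If $I_0$ is disconnected, write the roots in the span of
$\Delta\setminus\{\delta\}$ as $e_a-e_b$.
The components of $I_0$ correspond to disjoint intervals of indices, of sizes
$k_1,\ldots,k_q\geq2$, where $q\geq2$ and $\#I_0=\sum_i(k_i-1)$.
Select all $m_1=k_1$ indices of the first interval, and select
$m_i=2\lfloor k_i/2\rfloor$ indices of the $i$th interval for each $i\geq2$.
Let $\Psi$ consist of the roots $e_a-e_b$ with both $a$ and $b$ selected.
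The product in~\eqref{eq:degree} is then
$$
\prod_{i<i'}(\lambda,\beta_{ii'})^{m_im_{i'}},
$$
where $\beta_{ii'}\notin\Phi_I$ is any positive root joining the intervals $i$
and $i'$.
Each exponent is even, so $[Y_\Psi]$ is a positive cycle.
With $M=m_2+\cdots+m_q\geq2$, its dimension is at least
$$
k_1M\ \geq\ k_1+M\ \geq\ \#I_0+1\ \geq\ \#I,
$$
as required.
\QED

\subsection{The size of a factorization}

\begin{thm}\label{thm:size}
Let $D$ be the size of a factorization on $X=G/P$.
\begin{enumerate}
\item[(1)] If no factor is linear, then $h(G)\leq D$.
\item[(2)] If some factor is linear and $X$ has Picard number one, then
  $2\lfloor\frac12\dim X\rfloor\leq D$.
\item[(3)] In all cases, $r(G/P)\leq D$.
\end{enumerate}
\end{thm}

\Proof
Suppose that no factor is linear, and discard those equal to $1$.
The ring $H^*\Fl(d_1,\ldots,d_s)$ is generated by the Chern classes of the
tautological quotients, subject only to the relation that the product of their
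total Chern classes is $1$.
Sending these total Chern classes to the $\gamma_i$ gives a homomorphism to
$H^*X$ which is nonzero on $H^2$.
As $h(SL_D)=D$, Lemma~\ref{lem:coxeter} proves (1), and hence also (3) in this
case.

Now let $1-\ell_1,\ldots,1-\ell_p$ be the linear factors, with $p\geq1$.
The product of the other factors is
$\prod_i(1-\ell_i)^{-1}=\sum_j\Sigma_j(\ell_1,\ldots,\ell_p)$, where $\Sigma_j$
is the complete symmetric polynomial of degree $j$.
Therefore
\begin{equation}\label{eq:vanish}
\Sigma_j(\ell_1,\ldots,\ell_p)\ =\ 0\qquad\mbox{for }j>D.
\end{equation}
The multinomial theorem gives the well-known integral formula
\begin{equation}\label{eq:integral}
j!\,\Sigma_j(\ell_1,\ldots,\ell_p)\ =\
\int_{\RR_{>0}^p}(t_1\ell_1+\cdots+t_p\ell_p)^j\,e^{-t_1-\cdots-t_p}\,dt.
\end{equation}
If $X$ has Picard number one, then each $\ell_i$ is a nonzero multiple of an
ample class $\eta$.
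For $j$ even,~\eqref{eq:integral} is a positive multiple of $\eta^j$, which is
Hunter's theorem~\cite{Hunter}.
Taking $j=2\lfloor\frac12\dim X\rfloor$ proves (2).

For (3), let $P=P_I$ and let $U\subset I^\perp$ be the span of the $\ell_i$.
Choose $\lambda_0\in U$ which is orthogonal only to those roots that are
orthogonal to all of $U$, and choose $w\in W$ with $w\lambda_0$ dominant.
The roots orthogonal to $w\lambda_0$ form a subsystem $\Phi_K$, and
$K\neq\Delta$ as $U\neq0$.
Then $wU\subset K^\perp$.
Also $w\Phi_I\subset\Phi_K$, so that $\#I\leq\#K$.

The group $W$ acts on $H^*(G/B)$ by ring automorphisms.
Hence~\eqref{eq:vanish} holds for the classes $w\ell_i$ in the subring
$H^*(G/P_K)$.
Let $z$ be a positive cycle on $G/P_K$ of dimension $j\geq\#K$.
Since $wU$ contains the regular element $w\lambda_0$ of $K^\perp$, the class
$\sum_it_i\,w\ell_i$ is regular for almost all $t$.
By~\eqref{eq:integral}, $\int_z\Sigma_j(w\ell_1,\ldots,w\ell_p)>0$.
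Thus $\#I\leq\#K\leq j\leq D$.
\QED

Theorem~C(1) follows from Theorem~\ref{thm:size}(3) and~\eqref{eq:size}.
This completes the proof of Theorem~C.
\medskip

\noindent{\bf Proof of Theorem D. }
It suffices to prove (1).
Each factor $\gamma_i$ of the morphism is a real polynomial of degree
$d_i\leq n_i$ in the hyperplane class.
When $d_i$ is odd, this polynomial has a real root, and we split off the
corresponding linear factor.
This gives a factorization of size $D\leq2\sum_i\lfloor n_i/2\rfloor$.
By Theorem~\ref{thm:size} with $G=SL_{m+1}$, either $m+1\leq D$ or
$2\lfloor m/2\rfloor\leq D$.
In both cases $m\leq D+1$.
\QED

\section{Grassmannians of lines}

We first recall some Schubert calculus~\cite[\S14.7]{Fulton}.
The Schubert classes $\sigma_\lambda$ of $\Gr(k,k{+}l)$ are indexed by partitions
$l\geq\lambda_1\geq\cdots\geq\lambda_k\geq0$.
Classes of subvarieties, products of Schubert classes, and Chern classes of
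globally generated bundles are nonnegative combinations of the
$\sigma_\lambda$.
The {\em support} of a class is the set of partitions with a nonzero
coefficient.
The product $\sigma_\lambda\sigma_\mu$ is zero if and only if
$\lambda_i+\mu_{k+1-i}>l$ for some $i$.

Consider an exact sequence of algebraic vector bundles on $\Gr(k,k{+}l)$,
\begin{equation}\label{eq:sequence}
0\longrightarrow\cA\longrightarrow\cO^N\longrightarrow\cB\longrightarrow0
\qquad\mbox{with }c(\cA)\neq1,
\end{equation}
and set $a=\deg c(\cA)$ and $b=\deg c(\cB)$.
The associated morphism to a Grassmannian is nonconstant, so $c_1(\cB)$ is a
positive integer multiple of the Pl\"ucker class $H$.
The bundles $\cA^*$ and $\cB$ are globally generated, and $c(\cA)c(\cB)=1$ gives
$c_a(\cA^*)\,c_b(\cB)=0$.
Hence, for every $\lambda$ in the support of $c_a(\cA^*)$ and every $\mu$ in the
support of $c_b(\cB)$,
\begin{equation}\label{eq:disjoint}
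\lambda_i+\mu_{k+1-i}\ \geq\ l+1\qquad\mbox{for some }i.
\end{equation}

For the rest of this section $X=\Gr(2,n)$, where $n=l+2\geq4$, and $\cS$ is its
tautological subbundle.
The $2$-planes containing a fixed line of $\CC^n$ form a projective space
$\PP^l\subset X$.
Let $y$ be its hyperplane class.

\begin{thm}\label{thm:lines}
Suppose that a sequence~\eqref{eq:sequence} on $\Gr(2,l{+}2)$ has $a+b\leq2l$.
Then the restriction of $c(\cA)$ to $\PP^l$ is either $1-y$ or $(1+y)^{-1}$.
\end{thm}

\begin{cor}
If $n\geq4$ and $N\leq2n-4$, then a nonconstant morphism
$\Gr(2,n)\to\Gr(\rho,N)$ pulls the Pl\"ucker class back to the Pl\"ucker class.
\end{cor}

The cases $N\leq n$ of this corollary are in~\cite{NO,OT}.
Its bound is sharp, as general sections of any $\cO(d)$ with $d>0$ define a
finite morphism $\Gr(2,n)\to\PP^{2n-4}=\Gr(1,2n{-}3)$.

\subsection{A lemma from linear algebra}

\begin{lem}\label{lem:pencil}
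Let $S$ and $U$ be vector spaces with $\dim S=2$ and $0\leq q\leq\dim U$.
Let $C\subset S\otimes U$ be a subspace with $\dim C\leq2q$, and for each line
$p\subset S$ write $C\cap(p\otimes U)=p\otimes U_p$.
If $\dim U_p\leq q$ for all $p$, then $C\cap(S\otimes K)=0$ for some subspace
$K\subset U$ of codimension $q$.
\end{lem}

\Proof
We use induction on $q$, the case $q=0$ being clear.
Suppose that $p_1,p_2,p_3$ are distinct lines with $\dim U_{p_i}=q$.
Then $C=(p_1\otimes U_{p_1})\oplus(p_2\otimes U_{p_2})$.
As this contains $p_3\otimes U_{p_3}$, we have
$U_{p_3}\subset U_{p_1}\cap U_{p_2}$, and the three subspaces coincide.
Thus at most two distinct subspaces of dimension $q$ occur among the $U_p$.

Let $\phi$ be a general linear form on $U$, and set $U'=\ker\phi$ and
$C'=C\cap(S\otimes U')$.
By the previous paragraph, $\dim(U_p\cap U')\leq q-1$ for all $p$.
The induction hypothesis for $C'\subset S\otimes U'$ will finish the proof once
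we show $\dim C'\leq2q-2$.

Now $C'$ is the kernel of $1\otimes\phi:C\to S$, and this map is nonzero if
$C\neq0$.
So we need only show that it is surjective when $\dim C=2q$.
If it is not, then the maps $1\otimes\phi$ for $\phi\in U^*$ form a linear space
of maps of rank at most one.
Such maps have images in a common line, or else vanish on a common hyperplane.
In the first case $C\subset p\otimes U$ for some $p$, so $\dim C\leq q$.
In the second $\dim C\leq1$, since the common kernel of these maps is zero.
Both contradict $\dim C=2q\geq2$.
\QED

\subsection{Focal points}
We begin the proof of Theorem~\ref{thm:lines}.
Choose $\lambda$ and $\mu$ in the supports of $c_a(\cA^*)$ and $c_b(\cB)$, each
with its first part as small as possible.
Dualizing~\eqref{eq:sequence} exchanges $\cA^*$ with $\cB$, and it exchanges the
two conclusions of the theorem.
By~\eqref{eq:disjoint} we may therefore assume that $\lambda_2+\mu_1\geq l+1$.
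Set $t=\mu_1$.
Since $\lambda_2\leq a/2\leq l-b/2$, we have
\begin{equation}\label{eq:t}
b\ \leq\ 2t-2\qquad\mbox{and}\qquad 2\ \leq\ t\ \leq\ l,
\end{equation}
and every partition in the support of $c_b(\cB)$ has first part at least $t$.
We will show that $c(\cA)$ restricts to $1-y$.

Let $\rho=\rank\cA$, and let $Y\subset X\times\PP^{N-1}$ be the bundle of lines in
$\cA$, with projections $\pi:Y\to X$ and $g:Y\to\PP^{N-1}$.
If $\xi$ is the pullback of the hyperplane class by $g$, then
\begin{equation}\label{eq:segre}
\pi_*(\xi^{\rho-1+i})\ =\ c_i(\cB)\qquad\mbox{for }i\geq0.
\end{equation}
Thus $\xi^{\rho-1+b}\neq0$.
Since $\xi$ generates $H^*Y$ over $H^*X$, Poincar\'e duality
and~\eqref{eq:segre} give $\xi^{\rho+b}=0$.
It follows that $\dim g(Y)=\rho-1+b$.

Let $Y^\circ\subset Y$ be the preimage of a smooth dense open subset of $g(Y)$
over which $g$ is smooth.
The map $\pi$ identifies each fibre of $g$ in $Y^\circ$ with a smooth closed
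subvariety of $X$ of codimension $b$.
By~\eqref{eq:segre}, its class is a positive multiple of $c_b(\cB)$.
Below, $Z\subset X$ denotes any connected component of such a fibre.
The support of $[Z]$ is contained in that of $c_b(\cB)$.

For $S\in Z$, set $U=(\CC^n/S)^*$.
The conormal space of $Z$ at $S$ is a subspace $C\subset S\otimes U=T^*_SX$ of
dimension $b$.
Define the subspaces $U_p$ as in Lemma~\ref{lem:pencil}.

\begin{lem}\label{lem:focus}
For every $S\in Z$, there is a unique line $p\subset S$ with $\dim U_p\geq t$.
\end{lem}

\Proof
Let $E\subset\CC^n$ have dimension $t+1$.
A Schubert class with first part at least $t$ restricts to zero on $\Gr(2,E)$,
so $[Z]\cdot[\Gr(2,E)]=0$.
By Kleiman's theorem~\cite{Kleiman}, $Z$ is disjoint from $\Gr(2,E)$ for general
$E$.
Hence the projection
$$
\{(S,E)\mid S\in Z,\ S\subset E\}\ \longrightarrow\ \Gr(t{+}1,n)
$$
is not dominant.
Its source is smooth, so its differential is nowhere surjective.

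A tangent vector at $(S,E)$ is a pair of vectors in $T_SZ$ and
${\rm Hom}(E,\CC^n/E)$ which induce the same element of ${\rm Hom}(S,\CC^n/E)$.
Thus $T_SZ\to{\rm Hom}(S,\CC^n/E)$ is not surjective, for any $S\in Z$ and any
$E\supset S$.
Dually, $C\cap(S\otimes K)\neq0$ for every subspace $K\subset U$ of codimension
$t-1$.
By~\eqref{eq:t} and Lemma~\ref{lem:pencil} with $q=t-1$, some $U_p$ has dimension
at least $t$.
Two such lines $p$ would give $b=\dim C\geq2t$.
\QED

In the language of line geometry, $p$ is a focal point of the family $Z$ on the
line $\PP(S)$.
We show that all lines of $Z$ have the same focal point.

Let $F$ be the manifold of flags $p\subset S\subset\CC^n$ of dimensions $1,2$.
On $F$, set $x=c_1(p^*)$ and $y=c_1((\cS/p)^*)$.
The fibres of $F\to\PP^{n-1}$ are the spaces $\PP^l$, and $y$ restricts to their
hyperplane class.
Let $Y'=Y\times_XF$, a $\PP^1$-bundle over $Y$.

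The conormal spaces $C$ form a vector bundle on $Y^\circ$, so the condition
$\dim U_p\geq t$ defines a closed subset $\Gamma^\circ$ of $Y'|_{Y^\circ}$, which
we give its reduced structure.
By Lemma~\ref{lem:focus}, the proper morphism $\Gamma^\circ\to Y^\circ$ is
bijective.
As $Y^\circ$ is smooth and we are in characteristic zero, it is an isomorphism.
The focal points therefore form a line subbundle $L\subset\pi^*\cS$ on $Y^\circ$,
and define a morphism $\psi:Y^\circ\to\PP^{n-1}$ with $\psi^*\cO(1)=L^*$.
Let $\Gamma\subset Y'$ be the closure of $\Gamma^\circ$, a prime divisor.

\begin{lem}\label{lem:constant}
The morphism $\psi$ is constant on each $Z$, and $[\Gamma]=m\xi-y$ for some
integer $m$.
\end{lem}

\Proof
The Picard group of $Y'$ has basis $\xi,H,y$.
Both $\Gamma$ and $-y$ have degree one on the fibres of $Y'\to Y$, so
$[\Gamma]=m\xi+m'H-y$ for integers $m,m'$.
Over $Y^\circ$, the divisor $\Gamma$ is the zero scheme of $L\to\cS/p$.
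Hence $L^*$ is the restriction of $\cO(m\xi+m'H)$ to $Y^\circ$, and its
restriction to $Z$ is $\cO(m'H)$.
Since $Z$ is projective of positive dimension and $L^*$ is globally generated,
either $m'=0$ and $\psi|_Z$ is constant, or $m'>0$ and $\psi|_Z$ is finite.

Let $S\in Z$ have focal point $p$, and let
$\tau\in T_SZ\subset{\rm Hom}(S,\CC^n/S)$.
The image of $d\psi(\tau)\in{\rm Hom}(p,\CC^n/p)$ in ${\rm Hom}(p,\CC^n/S)$ is
$\tau|_p$.
This is annihilated by $p\otimes U_p$, so it lies in a fixed subspace of
dimension at most $l-t$.
The differential of $\psi|_Z$ thus has rank at most $l-t+1$ at every point.
By~\eqref{eq:t},
$$
\dim Z\ =\ 2l-b\ \geq\ 2(l-t+1)\ >\ l-t+1 .
$$
So $\psi|_Z$ is not finite, and $m'=0$.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:lines}. }
By Lemma~\ref{lem:constant}, each $Z$ lies in some $\PP^l$, and so $b\geq l$.
By the same lemma, the image of $\Gamma$ in $\PP^{N-1}\times\PP^{n-1}$ has
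dimension at most $\dim Y-\dim Z=\rho-1+b$.
Consequently
$$
(m\xi-y)\,\xi^{\rho-1+i}\,x^{l+1}\ =\ 0\quad\mbox{in }H^*Y'
\qquad\mbox{for all }i\geq b-l.
$$
Pushing forward to $F$ with~\eqref{eq:segre} gives
$\bigl(m\,c_{i+1}(\cB)-y\,c_i(\cB)\bigr)x^{l+1}=0$.
The ring $H^*F$ is free over $\RR[x]/(x^{l+2})$ with basis $1,y,\ldots,y^l$, so a
class annihilated by $x^{l+1}$ restricts to zero on $\PP^l$.
Hence the restriction of $(m-y)\,c(\cB)$ to $\PP^l$ is a polynomial $\theta(y)$ of
degree at most $b-l$.

The restriction of $c(\cA)$ to $\PP^l$ is a polynomial $\alpha(y)=1-dy+\cdots$ of
degree at most $a$, where $d$ is a positive integer.
We have
$$
\theta(y)\,\alpha(y)\ =\ m-y\qquad\mbox{in }\RR[y]/(y^{l+1}).
$$
The left side has degree at most $a+b-l\leq l$, so this identity holds in
$\RR[y]$.
It follows that $\alpha(y)=1-dy$ and $md=1$.
As $m$ is an integer, $d=1$.
\QED

\section{Sources of Picard number one}

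We deduce Theorem~B from the following statement.
It uses the rank of a factorization in place of the rank of the target, because
the former can drop when we restrict to a subvariety.

\begin{thm}\label{thm:grass}
Let $2\leq k\leq l$.
The factorization of a nonconstant morphism
$\Gr(k,k{+}l)\to\Fl(n_1,\ldots,n_s)$ has rank $\varepsilon\geq k+l-2$.
\end{thm}

\noindent{\bf Proof of Theorem B. }
By Lemma~\ref{lem:embed} it suffices to prove (1).
Let $X=G/P$, and let $D$ be the size of the factorization of the morphism.
By Theorem~\ref{thm:size} and~\eqref{eq:size},
\begin{equation}\label{eq:min}
\min\bigl\{h(G),\ 2\lfloor\tfrac12\dim X\rfloor\bigr\}\ \leq\ D\ \leq\ 2\,r(X').
\end{equation}
For $X=\PP^m$ and $G=SL_{m+1}$, this gives $\lfloor m/2\rfloor\leq r(X')$.

If $X$ is not a projective space, choose the presentation with
$r(G/P)=\maxss X=R$, so that $\rank G=R+1$.
Outside type $A$, the Coxeter numbers and the least dimensions of flag manifolds
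are as follows.
$$
\begin{array}{c|ccccccc}
G& B_n,\,C_n& D_n\ (n\geq4)& E_6& E_7& E_8& F_4& G_2\\ \hline
h(G)& 2n& 2n-2& 12& 18& 30& 12& 6\\
\min\dim G/P& 2n-1& 2n-2& 16& 27& 57& 15& 5
\end{array}
$$
Every entry is at least $2(\rank G-1)=2R$, so~\eqref{eq:min} gives
$R\leq r(X')$.
If $G$ has type $A$, then $X\simeq\Gr(k,k{+}l)$ with $2\leq k\leq l$, and
Theorem~\ref{thm:grass} gives $R=k+l-2\leq\varepsilon\leq r(X')$.
\QED

We prove Theorem~\ref{thm:grass} by induction on $k$.
Suppose for a contradiction that $\varepsilon\leq k+l-3$.
Since $(k-2)(l-2)\geq0$, we have
\begin{equation}\label{eq:small}
D\ \leq\ 2\varepsilon\ \leq\ 2(k+l-3)\ \leq\ kl-2 .
\end{equation}
By Theorem~\ref{thm:size}(2), no factor is linear.
Thus each factor $\gamma_i\neq1$ has $d_i\geq2$ and contributes at least $1$ to
$\varepsilon$.
There are at least two such factors, as their product is $1$.

\subsection{Case $k=2$}
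Here $\varepsilon\leq l-1$.
For each $j$, we have
$$
\deg c(V_j)+\deg c(\cO^N/V_j)\ \leq\ D\ \leq\ 2l,
$$
by~\eqref{eq:small}.
By Theorem~\ref{thm:lines}, the restriction $u_j$ of $c(V_j)$ to $\PP^l$ is one of
three distinct classes, which we order as
$$
(1+y)^{-1}\ \prec\ 1\ \prec\ 1-y .
$$
We have $u_0=u_s=1$, and some $u_j\neq1$ as the morphism is nonconstant.
So there is an index $j$ with $u_j\prec u_{j-1}$.
The restriction $u_j/u_{j-1}$ of $\gamma_j$ to $\PP^l$ is then one of
$$
(1-y)^{-1},\qquad(1+y)^{-1},\qquad(1-y^2)^{-1}.
$$
In the first two cases $d_j\geq l$.
Counting one other factor different from $1$ gives $\varepsilon\geq(l-1)+1$.
In the third case $d_j\geq l-1$, and neither $u_{j-1}$ nor $u_j$ is $1$.
There is then a factor different from $1$ on each side of $\gamma_j$, so
$\varepsilon\geq(l-2)+2$.
Each case contradicts $\varepsilon\leq l-1$.

\subsection{Case $k\geq3$}
Let $q\geq2$ be the number of factors different from $1$.
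Dualizing the flag reverses the sequence $d_1,\ldots,d_s$.
We may therefore assume that the first of these $q$ factors, say $\gamma_j$, has
degree no greater than the last.
Take $\cA=V_j$ and $\cB=\cO^N/V_j$ in~\eqref{eq:sequence}.
Then $c(\cA)=\gamma_j$, so $a=d_j$, and $b\leq D-a$.
We have $D\geq2a+2(q-2)$ and $\varepsilon=D-q$.
Eliminating $q$ gives $D+2a\leq2\varepsilon+4$, and so
\begin{equation}\label{eq:3a}
3a+b\ \leq\ 2k+2l-2 .
\end{equation}

We claim that every $\lambda$ in the support of $c_a(\cA^*)$ has
$\lambda_k\geq1$.
Fix $\mu$ in the support of $c_b(\cB)$, choose $i$ as in~\eqref{eq:disjoint}, and
set $v=\lambda_i$.
Then $1\leq v\leq l$.
The diagram of $\lambda$ contains an $i\times v$ rectangle, and that of $\mu$
contains a $(k{+}1{-}i)\times(l{+}1{-}v)$ rectangle.
By~\eqref{eq:3a},
$$
\chi(i,v)\ :=\ 3iv+(k+1-i)(l+1-v)-(2k+2l-2)\ \leq\ 0 .
$$
The function $\chi$ is affine in each variable, so its minimum on
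$[1,k{-}1]\times[1,l]$ is attained at a corner.
Its values at the corners are
$$
\begin{array}{ll}
\chi(1,1)=(k-2)(l-2)+1,\quad&\chi(1,l)=l-k+2,\\[2pt]
\chi(k{-}1,1)=k-1,&\chi(k{-}1,l)=(3k-5)l-2k+4,
\end{array}
$$
and all are positive, as $3\leq k\leq l$.
Thus $i=k$, which proves the claim.

Restrict the morphism to the Grassmannian $\Gr(k{-}1,k{-}1{+}l)$ of subspaces
containing a fixed line.
It remains nonconstant, since a nonconstant morphism from a projective variety of
Picard number one is finite.
Schubert classes with $\lambda_k\geq1$ restrict to zero.
By the claim, the degree of $\gamma_j$ drops from $a\geq2$ to at most $a-1$, and
no other degree increases.
The factorization of the restricted morphism therefore has rank at most
$\varepsilon-1\leq(k-1)+l-3$.
This contradicts the induction hypothesis, and completes the proofs of
Theorem~\ref{thm:grass} and Theorem~B.
\QED

\end{document}
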